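# Stability thresholds for double-peak and vortex solitons in two-dimensional pseudopotentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the two-dimensional Gross-Pitaevskii/nonlinear-Schrödinger equation with cubic self-focusing confined to identical circles of radius $a$, separated by gaps $L$. Simulations have indicated that two distant circles support stable symmetric and antisymmetric solitons. We treat this problem rigorously. For $L\ge 3a$, every nodeless symmetric soliton is in fact linearly unstable, at any chemical potential. Narrow double-peak solitons exist for all $L>0$. The symmetric ones are unstable, while the antisymmetric ones are spectrally stable if and only if $L\ge 6a$. The onset of their oscillatory instability is located up to and including the constant that follows its logarithmic correction. The same threshold holds for rings of circles. As a consequence, spectrally stable vortex solitons of any charge exist in purely cubic self-focusing media, without a linear potential.

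## I. Introduction

A spatial modulation of the nonlinearity creates an effective *pseudopotential*, which can trap light and Bose-Einstein condensates [1]. In two dimensions (2D) the trap must also suppress the critical collapse. For fundamental solitons this is achieved by sharp-edged self-focusing circles and stripes [2–5].

Following the study of the 1D double-well pseudopotential [6], Mayteevarunyoo, Malomed and Reoksabutr [7] introduced the 2D system of two circles. Their simulations showed stable symmetric and antisymmetric solitons at large separations, and spontaneous symmetry breaking as the circles approach each other. A version with a defocusing background was explored in Ref. [8]. To our knowledge, no stability border for double-peak solitons in this system has been derived analytically.

For vortices the findings have been negative. References [5,7] note that no modulation of the cubic self-focusing is known to stabilize them. In the lattice of Kerr cylinders studied in Ref. [3], all dipoles and vortices were found to be unstable unless the nonlinearity saturates.

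Related rigorous results concern single peaks under smooth modulations [9], concentration on shrinking focusing cores [10], and the instability of positive multi-bump waves in periodic media [11]. In weakly coupled discrete lattices, stability is decided by the phase shifts between adjacent sites, and shifts with negative cosine are the stable ones [12]. We borrow the Lyapunov-Schmidt construction of peaks [13], Weinstein's analysis of the linearized operators [14], and the counting of eigenvalues by Krein signature [15]. Polygons of Townes solitons in the uniform medium were used for a different purpose in Ref. [16].

The objective of this work is to determine the stability of multi-peak solitons in the system of circles. We find that the phase rule of Ref. [12] is not sufficient here. At chemical potential $-k^2$, each peak is pinned with a strength of about $e^{-4ka}$. Peaks at distance $R=L+2a$ are coupled with a strength of about $e^{-kR}$. Because the norm of the Townes soliton does not depend on its width, the coupling competes with the *square* of the pinning. This produces the threshold $R=8a$, i.e., $L=6a$. We also show that the symmetric solitons classified as stable in Ref. [7] are unstable in the sharp-edged model.

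Section II formulates the model. In Section III we construct narrow solitons and reduce their stability problem to a finite matrix. The stability theorems are proved in Section IV, and Section V gives a summary.

## II. The model

### A. The equations

We consider
$$i\psi_t=-\nabla^2\psi-g(x)|\psi|^2\psi,\qquad x\in\mathbb R^2\equiv\mathbb C. \tag{1}$$
Here $g=\sum_{j=0}^{n-1}g_j$ with $n\ge2$, and $g_j$ is the indicator function of the circle of radius $a$ centered at
$$c_j=\frac{R\,e^{2\pi ij/n}}{2\sin(\pi/n)},\qquad R=2a+L,\quad L>0 .$$
The case $n=2$ is the sharp-edged system of Ref. [7].

Solitons are sought as $\psi=ke^{ik^2t}\phi(kx)$ with $\phi\in H^1$. From now on, lengths are measured in units of $1/k$ and time in units of $1/k^2$. The circles become discs $B_j$ of radius $\rho=ka$, with boundaries $\Gamma_j$ and outer normal $\nu$. Keeping the symbol $g$, we have
$$A\phi=g\,\mathcal N(\phi),\qquad A=1-\nabla^2,\quad \mathcal N(u)=|u|^2u. \tag{2}$$
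The operator $G=A^{-1}$ has the kernel $K_0(r)/2\pi$.

We regard fields as real two-component vectors and write $J$ for multiplication by $i$, so that $u\cdot Ju=0$. Perturbations $e^{\lambda t}v$ obey
$$\mathcal P(\lambda)v\equiv(\mathcal L-\lambda J)v=0,\qquad \mathcal L=A-g\,\mathcal N'(\phi), \tag{3}$$
where $\mathcal N'(u)v=|u|^2v+2(u\cdot v)u$. In Eq. (3) the two components of $v$ may be complex, and a bar denotes their conjugation. The pairing $\langle v,w\rangle=\int v\cdot w$ is bilinear.

The essential spectrum is imaginary, and the spectrum is symmetric about both axes. A soliton is called *stable* if Eq. (3) has no eigenvalue with $\operatorname{Re}\lambda\neq0$, and *unstable* otherwise. No symmetry is imposed on the perturbations.

### B. Townes solitons and narrow families

Let $Q$ be the Townes soliton, the positive radially decreasing solution of $AQ=Q^3$. Put $N_T=\int Q^2$ and $I=\int|x|^2Q^2$. As $r\to\infty$, we have $Q\sim q\,r^{-1/2}e^{-r}$ with a constant $q>0$, and $Q'/Q\to-1$. We use the following known facts [14,17] about $L^Q_-=A-Q^2$ and $L^Q_+=A-3Q^2$:
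$$L^Q_-\ge0,\quad \ker L^Q_-=\operatorname{span}Q,\quad \ker L^Q_+=\operatorname{span}\{\partial_1Q,\partial_2Q\},\quad L^Q_+\ge0\ \text{ on }Q^\perp. \tag{4}$$

Fix an integer $m$ with $|m|\le n/2$, and set $\theta=2\pi m/n$. A family of solutions of Eq. (2), with $k\to\infty$, is *narrow with charge $m$* if $\phi(e^{2\pi i/n}x)=e^{i\theta}\phi(x)$ and
$$\sup_x\Big|\phi-\sum_je^{ij\theta}Q_j\Big|\to0,\qquad Q_j=Q(|x-\xi_j|),\quad \xi_j=(kc_0+s)e^{2\pi ij/n}. \tag{5}$$
The real shift $s=s(k)$ is required to satisfy $d\equiv\rho-|s|\to\infty$. For $n=2$, the charges $m=0$ and $m=1$ describe the symmetric and antisymmetric double-peak solitons.

## III. The asymptotic analysis

Throughout, $a,n,m$ are fixed and $L$ stays in a compact subset of $(0,\infty)$. The letters $C,c$ denote positive constants independent of $k$.

### A. Basic estimates

Set $y_j=x-\xi_j$, $\kappa(r)=(1+r)^{-1/2}e^{-r}$ and $\kappa_j=\kappa(|y_j|)$. Then $Q\asymp\kappa$ and $\kappa(r)\kappa(r')\le\kappa(r+r')$. Adjacent peaks are at distance $D=kR+2s\sin(\pi/n)\ge kL+2d$. The coupling and the pinning are measured by
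$$\epsilon=\int Q_0^3Q_1,\qquad \sigma=\oint_{\Gamma_0}Q_0^4 . \tag{6}$$
Dominated convergence gives $\epsilon\sim Q(D)\int Q^3e^{x_1}$. The tail of the identity $Q=GQ^3$ gives $\int Q^3e^{x_1}=\sqrt{8\pi}\,q$. Hence
$$\epsilon\sim\sqrt{8\pi}\,q^2D^{-1/2}e^{-D}=O(e^{-kL}). \tag{7}$$
Also $c\,\kappa(d)^4\le\sigma\le C\kappa(d)^3$. For $l\neq j$,
$$\kappa_j\kappa_l\le C\epsilon\ \text{ everywhere},\qquad \kappa_l\le\min\{\kappa_j,\kappa(d)\}\ \text{ on }B_j. \tag{8}$$

On $C^1$ functions we use the norm $\|u\|_*=\sup(|u|+|\nabla u|)/\kappa_0$. The kernel of $G$ and its gradient are bounded by $C(1+1/r)\kappa(r)$, so
$$\|Gf\|_*\le C\sup|f|/\kappa_0^2. \tag{9}$$

We split a narrow soliton as $\phi=\sum u_j$, where $u_j=G[g_j\mathcal N(\phi)]$. Then $u_j(x)=e^{ij\theta}u_0(e^{-2\pi ij/n}x)$. Outside discs of fixed radius around the peaks, $|\phi|\le1/2$, and Kato's inequality gives $\nabla^2|\phi|\ge\frac34|\phi|$. By the maximum principle, $|\phi|\le C\sum_je^{-5|y_j|/6}$. Together with Eqs. (5) and (9), this yields
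$$\|u_0-Q_0\|_*\to0 . \tag{10}$$
By Eq. (8),
$$Au_j=g_j\mathcal N(u_j)+e_j,\qquad e_j\equiv g_j[\mathcal N(\phi)-\mathcal N(u_j)],\qquad |e_j|\le C\epsilon\kappa_j. \tag{11}$$

### B. Existence and positions of the peaks

**Lemma 1.** *Narrow solitons of each charge exist for all large $k$. For any narrow family, every sequence $k\to\infty$ has a subsequence along which either* (i) $s\to0$, *or* (ii) $\sigma=O(\epsilon)$. *If $\liminf L>2a$, then* (i) *holds.*

In case (i) we have
$$D=kR+o(1),\qquad \sigma\sim2\pi q^4\rho^{-1}e^{-4\rho}. \tag{12}$$

*Proof.* Work in the space with norm $\|\cdot\|_*$, restricted by the reflection symmetry $u(x^*)=u(x)^*$. For given $s$, we solve
$$u-G[g_0\mathcal N(\phi)]=\ell\,\partial_1Q_0,\qquad \langle u-Q_0,Q_0^2\partial_1Q_0\rangle=0, \tag{13}$$
for $u$ and $\ell\in\mathbb R$, where $\phi=\sum_je^{ij\theta}u(e^{-2\pi ij/n}x)$.

By Eqs. (8) and (9), the left-hand side of the first equation differs from $u-G\mathcal N(u)$ by $O(\kappa(d))$, as a $C^1$ map on bounded sets. The derivative of $u-G\mathcal N(u)$ at $Q_0$ is the identity minus a compact operator. By Eq. (4), its kernel in our symmetry class is spanned by $\partial_1Q_0$. Its range is orthogonal to $Q_0^2\partial_1Q_0$, and so does not contain $\partial_1Q_0$.

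The contraction principle therefore solves Eq. (13) for all $d\ge d_0$, with $d_0$ a large constant. The solution is continuous in $s$ and obeys $\|u-Q_0\|_*\le C\kappa(d)$. It is real if $\theta=0$ or $\pi$. If $\ell=0$, then $\phi$ solves Eq. (2).

Apply $A$ to Eq. (13) and pair with $\partial_1u$. This gives the balance of forces
$$F+O\big(\sigma\|u-Q_0\|_*+\epsilon\big)=-12\ell\,\langle Q_0^2\partial_1Q_0,\partial_1u\rangle,\qquad F\equiv\oint_{\Gamma_0}\nu_1Q_0^4. \tag{14}$$
The scalar product on the right is positive.

To estimate $F$, take $s>0$, and let $r(\vartheta)$ be the distance from $\xi_0$ to the point of $\Gamma_0$ with polar angle $\vartheta$. For $|\vartheta|<\pi/2$,
$$r(\pi-\vartheta)-r(\vartheta)=\frac{4\rho s\cos\vartheta}{r(\pi-\vartheta)+r(\vartheta)}\ge s\cos\vartheta .$$
Since $-Q'/Q\ge1/2$ for $r\ge d_0$, the value of $Q_0^4$ at $\pi-\vartheta$ is at most $e^{-2s\cos\vartheta}$ times its value at $\vartheta$. The arc $|\vartheta|\le\pi/3$ carries at least one third of $\sigma$. As $F$ is odd in $s$, we obtain
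$$F\operatorname{sgn}s\ \ge\ \tfrac16\big(1-e^{-|s|}\big)\sigma . \tag{15}$$

Fix $d_0$ large and let $k\to\infty$. At $s=\pm(\rho-d_0)$ we have $\sigma\ge c$ and $\epsilon\to0$, so $\ell$ has opposite signs at these two points. Thus $\ell$ vanishes in between. At a zero, Eqs. (14) and (15) give $|s|\le1$ or $\sigma\le C\epsilon$. Either way $d\to\infty$, so the solutions form a narrow family.

For an arbitrary narrow family, Eq. (14) holds with $\ell=0$ and $u=u_0$. If $\epsilon/\sigma\to0$, then Eqs. (10) and (15) force $s\to0$. This proves the alternative. Finally, $\epsilon\le Ce^{-kR+2|s|}$ and $\sigma\ge c\rho^{-2}e^{-4\rho+4|s|}$, so $\epsilon/\sigma\to0$ when $\liminf L>2a$. ∎

### C. Unstable eigenvalues are small

For a sequence $v$ bounded in $H^1$, let $v^{(j)}$ be the weak limits of $e^{-j\theta J}v(\cdot+\xi_j)$ along a subsequence. With $\|v\|^2=\langle Av,\bar v\rangle$, the separation of the peaks and Eq. (5) give
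$$\sum_j\|v^{(j)}\|^2\le\liminf\|v\|^2,\qquad \langle g\mathcal N'(\phi)v,\bar v\rangle\to\sum_j\langle\mathcal N'(Q)v^{(j)},\overline{v^{(j)}}\rangle. \tag{16}$$

**Lemma 2.** *Along a narrow family, eigenvalues with $\operatorname{Re}\lambda\ne0$ tend to zero.*

*Proof.* Suppose instead that $1/\lambda$ converges to a finite number $\zeta$, and normalize $\|v\|=1$. In the identity $\langle\mathcal Lv,\bar v\rangle=\lambda\langle Jv,\bar v\rangle$, the first form is real and the second is imaginary. Both therefore vanish.

By Eq. (16), some $v^{(j)}=(v_1,v_2)$ is nonzero and satisfies
$$\langle L^Q_+v_1,\bar v_1\rangle+\langle L^Q_-v_2,\bar v_2\rangle\le0 .$$
The limit equations are $\zeta L^Q_+v_1=-v_2$ and $\zeta L^Q_-v_2=v_1$. The second one gives $v_1\perp Q$. By Eq. (4), both terms above are then nonnegative, so $L_-^Qv_2=0$. Hence $v_1=0$ and $v_2=0$, a contradiction. ∎

### D. The reduced eigenvalue problem

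For each peak we write $y=y_j$ and $\Lambda=1+y\cdot\nabla$. We introduce one phase mode and two translation modes:
$$z_j(\lambda)=Ju_j+\frac\lambda2\Lambda u_j-\frac{\lambda^2}8|y|^2Ju_j,\qquad z_{j\alpha}(\lambda)=\partial_\alpha u_j-\frac\lambda2y_\alpha Ju_j,\quad\alpha=1,2. \tag{17}$$
These $3n$ functions are denoted collectively by $z_\gamma$. They are bounded in $H^1$ for $|\lambda|\le1$, because $|Au_j|\le C\kappa_j^3$. They are built from the exact soliton, which lets us control exponentially small terms with nothing more than Eq. (10).

Let $\mathcal L_j=A-g_j\mathcal N'(u_j)$. Dropping the index on $u_j,e_j,\Gamma_j$, we obtain from Eq. (11) the exact identities
$$\begin{aligned}
\mathcal L_jJu&=Je,\\
\mathcal L_j(y_\alpha Ju)&=J(y_\alpha e-2\partial_\alpha u),\\
\mathcal L_j(|y|^2Ju)&=J(|y|^2e-4\Lambda u),\\
\mathcal L_j\partial_\alpha u&=\partial_\alpha e-\nu_\alpha\mathcal N(u)\delta_\Gamma,\\
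\mathcal L_j\Lambda u&=-2u+(3+y\cdot\nabla)e-(y\cdot\nu)\mathcal N(u)\delta_\Gamma .
\end{aligned}$$
The difference $\mathcal L-\mathcal L_j$ is multiplication by a matrix of size $O(\epsilon)$ on $B_j$ and $O(\kappa_l^2)$ on each other disc $B_l$. Using Eq. (8) and $|y|\le Ck$ on the discs, we find $|\mathcal LJu_j|\le C\epsilon\sum_lg_l\kappa_l$ and
$$\begin{aligned}
\mathcal P(\lambda)z_j(\lambda)&=\mathcal LJu_j-\frac\lambda2(y\cdot\nu)\mathcal N(u_j)\delta_{\Gamma_j}-\frac{\lambda^3}8|y|^2u_j+O(k^2\epsilon|\lambda|),\\
\mathcal P(\lambda)z_{j\alpha}(\lambda)&=-\nu_\alpha\mathcal N(u_j)\delta_{\Gamma_j}-\frac{\lambda^2}2y_\alpha u_j+O(k\epsilon),
\end{aligned}\tag{18}$$
with remainders measured in $H^{-1}$. The trace inequality is uniform for $\rho\ge1$, so $\|\mathcal N(u_j)\delta_{\Gamma_j}\|^2_{H^{-1}}\le C\kappa(d)^2\sigma=o(\sigma)$. In particular, $\mathcal Lz_\gamma(0)\to0$ in $H^{-1}$.

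Let $W\subset H^1$ be the $L^2$-orthogonal complement of the $z_\gamma(0)$, whose Gram matrix has an invertible limit. The form $\mathcal L$ is uniformly nondegenerate on $W$. Otherwise there would be $v\in W$ with $\|v\|=1$ and $\mathcal Lv\to0$ in $H^{-1}$. Each $v^{(j)}$ would lie in the kernel given by Eq. (4) and be orthogonal to it, so it would vanish. Equation (16) would then give $\|v\|\to0$.

Consequently, for $|\lambda|\le\delta$ with a small fixed $\delta$, the form $\mathcal P(\lambda)$ on $W$ has a uniformly bounded analytic inverse $\mathcal R(\lambda):H^{-1}\to W$. Moreover, $H^1=W\oplus\operatorname{span}z_\gamma(\lambda)$. Eliminating the $W$ component shows that $\lambda$ is an eigenvalue exactly when $\det M(\lambda)=0$, where
$$M_{\gamma\gamma'}=\langle\mathcal P(\lambda)z_{\gamma'}(\lambda),z_\gamma(-\lambda)\rangle-\langle\mathcal R(\lambda)\mathcal P(\lambda)z_{\gamma'}(\lambda),\mathcal P(-\lambda)z_\gamma(-\lambda)\rangle. \tag{19}$$
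We have $M(\lambda)^T=M(-\lambda)$ and $\overline{M(\lambda)}=M(\bar\lambda)$. Thus $\det M$ is even, and $M(i\omega)$ is Hermitian for real $\omega$.

Consider the graph whose edges join adjacent circles. Its Laplacian has the eigenvalues $b_0=0$, $b_1=2$ for $n=2$, and $b_p=4\sin^2(\pi p/n)$, $0\le p<n$, for $n\ge3$. We rotate the $n$ phase modes into a real orthonormal eigenbasis of this Laplacian.

Let $M_0(\lambda)$ be the diagonal matrix whose $n$ phase entries and $2n$ translation entries are, respectively,
$$f_p(\lambda)=\epsilon b_p\cos\theta-\frac{\rho^2\sigma}4\lambda^2-\frac I{16}\lambda^4,\qquad h(\lambda)=\frac\sigma2+\frac{N_T}4\lambda^2 . \tag{20}$$
To these entries we assign the weights $w_p=\epsilon b_p+\rho^2\sigma|\lambda|^2+|\lambda|^4$ and $S=\sigma+|\lambda|^2$, denoted collectively by $w_\gamma$. We call $\lambda$ *admissible* if
$$|\lambda|\le\delta,\qquad S|\lambda|^2\ge k^{-5}\epsilon. \tag{21}$$

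**Lemma 3.** *In either case of Lemma 1, uniformly for admissible $\lambda$,*
$$|(M-M_0)_{\gamma\gamma'}|\le\big(o(1)+C|\lambda|^2\big)\sqrt{w_\gamma w_{\gamma'}} . \tag{22}$$

*Proof.* For every fixed power $C$,
$$k^C\epsilon=o(S|\lambda|). \tag{23}$$
This follows from Eq. (21) when $|\lambda|\le k^{-C-6}$, and from Eq. (7) otherwise. Since $w_p\ge S|\lambda|^2$, we may discard $O(k^C\epsilon|\lambda|)$ in the phase-phase entries and $O(k^C\epsilon)$ in all other entries.

By Eqs. (18) and (23), $\|\mathcal Pz_\gamma\|^2_{H^{-1}}\le(o(1)+C|\lambda|^2)w_\gamma$. The second term of Eq. (19) therefore obeys the bound (22). It remains to evaluate the first term.

*The coupling terms.* Consider $H_{jl}=\langle\mathcal LJu_j,Ju_l\rangle$ with $l\neq j$. Each disc $B_{l'}$ with $l'\ne l$ contributes $O(\epsilon\int\kappa_{l'}\kappa_l)=o(\epsilon)$. On $B_l$ we have $\mathcal N'(\phi)Ju_l=J\mathcal N(u_l)+O(\epsilon\kappa_l)$. With Eq. (10), this gives
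$$H_{jl}=-\int_{B_l}u_j\cdot\mathcal N(u_l)+o(\epsilon)=-\cos[(j-l)\theta]\int Q_l^3Q_j+o(\epsilon).$$
This equals $-\epsilon\cos\theta+o(\epsilon)$ for adjacent peaks, and $o(\epsilon)$ for the others.

The matrix $H$ is symmetric. Its rows sum exactly to zero, because $\mathcal LJ\phi=0$. In the rotated basis, therefore,
$$H_{pp'}=\epsilon b_p\cos\theta\,\delta_{pp'}+o\big(\epsilon\sqrt{b_pb_{p'}}\big).$$
By Eq. (8), all other terms that connect different peaks are of the discarded type.

*The single-peak terms.* We use $u\cdot Ju=0$ and integrate by parts. Apart from $H_{jj}$ and discarded terms, the phase-phase, phase-translation and translation-translation entries of one peak are
$$\begin{aligned}
&\frac{\lambda^2}4\oint(y\cdot\nu)\,\mathcal N(u)\cdot\Lambda u-\frac{\lambda^4}{16}\int|y|^2|u|^2,\\
&-\frac\lambda2\oint(y\cdot\nu)\,\mathcal N(u)\cdot\partial_\beta u+\frac{\lambda^3}8\int y_\beta|u|^2,\\
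&-\oint\nu_\alpha\,\mathcal N(u)\cdot\partial_\beta u+\frac{\lambda^2}4\delta_{\alpha\beta}\int|u|^2 .
\end{aligned}$$
By Eq. (10), the three area integrals tend to $I$, $0$ and $N_T$.

In case (i), we have $y=\rho\nu+o(1)$ and $\mathcal N(u)\cdot\partial_\beta u=-(\nu_\beta+o(1))\,\sigma/(2\pi\rho)$, uniformly on $\Gamma$. The three contour integrals are then
$$-\rho^2\sigma(1+o(1)),\qquad o(\rho\sigma),\qquad -\tfrac12\sigma(\delta_{\alpha\beta}+o(1)).$$
Since $\sqrt{w_pS}\ge c(\rho\sigma|\lambda|+|\lambda|^3)$, Eq. (22) follows.

In case (ii), the contour terms, and also the terms containing $\sigma$ in Eq. (20), are of the discarded type. So Eq. (22) holds again. ∎

## IV. Stability results

### A. The general criterion

Assume $\cos\theta\ne0$. It suffices to argue along subsequences, so we may suppose that one case of Lemma 1 holds and that all ratios of nonzero roots of $\det M_0$ converge on the Riemann sphere. There are $8n$ roots, and all of them tend to zero.

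Fix $\tau>0$. Call an admissible $\lambda$ *regular* if $|\lambda-\lambda_*|\ge\tau|\lambda|$ for every root $\lambda_*$. Then $|\lambda-\lambda_*|\ge c(|\lambda|+|\lambda_*|)$, and factorizing the polynomials (20) gives $|(M_0)_{\gamma\gamma}|\ge cw_\gamma$.

By Lemma 3, the matrices $M_0+t(M-M_0)$, $0\le t\le1$, are invertible at regular points $\lambda\to0$. The same is true on the circle $|\lambda|=\delta$, once $\delta$ is fixed small enough. This has two consequences:

- Inside a contour of such points, $\det M$ and $\det M_0$ have equally many zeros. In particular, $\det M$ has exactly $8n$ zeros in $|\lambda|<\delta$.
- At such a point on the imaginary axis, $M$ and $M_0$ have equally many negative eigenvalues.

The control parameters are
$$\Theta_p=\frac{4Ib_p|\cos\theta|\,\epsilon}{\rho^4\sigma^2}. \tag{24}$$
If $\cos\theta<0$ and $\Theta_p<1$ for all $p$, the roots are $\pm i\omega$, where $\omega$ runs through
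$$\omega_{p,\pm}^2=\frac{2\rho^2\sigma}I\Big(1\pm\sqrt{1-\Theta_p}\Big),\qquad \omega_t^2=\frac{2\sigma}{N_T}. \tag{25}$$
These are the breathing $(+)$, Josephson $(-)$ and translational frequencies. The last one has multiplicity $2n$, and $\omega_{0,-}=0$.

**Lemma 4.** *For large $k$:*

(a) *The soliton is unstable if $\cos\theta>0$, or if $\cos\theta<0$ and $\liminf\Theta_p>1$ for some $p$.*

(b) *It is stable if $\cos\theta<0$ and, for every $p$, $\limsup\Theta_p<1$ and $\omega_{p,-}/\omega_t$ stays away from $1$.*

*Proof.* Any root $\lambda_*$ of $f_p$ with $p\ne0$ satisfies $\epsilon\le C\rho^2S|\lambda_*|^2$. Hence all points of comparable modulus are admissible.

(a) Some $f_p$ with $p\neq0$ has a root with $\operatorname{Re}\lambda_*\ge c|\lambda_*|$. For every sufficiently small fixed $\eta$, the circle $|\lambda-\lambda_*|=\eta|\lambda_*|$ is regular for a suitable $\tau$. So there is an eigenvalue $\lambda_*(1+o(1))$.

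(b) Now $\sigma^2\ge c\epsilon/\rho^4$, so points comparable to $\omega_t$ or $\omega_{0,+}$ are admissible too. There are $4n-1$ positive frequencies, counted with multiplicity. As $\omega$ increases, an entry of $M_0(i\omega)$ changes from negative to positive at each $\omega_{p,-}$ with $p\neq0$. It changes from positive to negative at each $\omega_{p,+}$ and at $\omega_t$.

Group the frequencies into clusters within which the ratios tend to 1. By the hypotheses, no cluster contains crossings of both kinds. Surround each cluster by an interval $[(1-\eta)\omega,(1+\eta)\omega]$, with $\eta$ so small that the intervals are disjoint and have regular endpoints.

Across such an interval, the number of negative eigenvalues of $M_0(i\omega)$ changes by the size of the cluster. The same then holds for the Hermitian matrix $M(i\omega)$. The order of a zero of $\det M$ is at least $\dim\ker M$. Thus $\det M$ has at least $4n-1$ zeros on the positive imaginary half-axis, and as many on the negative one.

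Since $\mathcal LJ\phi=0$ and $\det M$ is even, there is also a zero of order at least 2 at the origin. This exhausts all $8n$ zeros in $|\lambda|<\delta$. By Lemma 2, there are no non-imaginary eigenvalues outside this disc. ∎

**Theorem 1.** *Fix $a>0$, $L>0$, $n\ge2$ and $m$. Narrow solitons of charge $m$ exist for all large $k$. Every narrow family has the following properties for large $k$.*

1. *If $\cos(2\pi m/n)>0$, it is unstable.*
2. *If $\cos(2\pi m/n)<0$ and $L\ge6a$, it is stable.*
3. *If $\cos(2\pi m/n)<0$ and $L<6a$, it is unstable, with quartets of complex eigenvalues such that $\lambda^4\sim-16\epsilon b_p|\cos\theta|/I$, $p\ne0$.*

*Proof.* Existence is Lemma 1, and item 1 is Lemma 4(a). Let $\cos\theta<0$ and $p\neq0$. In case (ii) of Lemma 1, $\Theta_p\ge c/(\rho^4\epsilon)\to\infty$. In case (i), Eqs. (7) and (12) give
$$\Theta_p\sim\frac{I\,b_p|\cos\theta|}{\pi^{3/2}q^6}\sqrt{\frac{8a}R}\;\rho^{-5/2}e^{k(6a-L)} . \tag{26}$$
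For $L<6a$ we thus have $\Theta_p\to\infty$ in both cases. The roots of $f_p$ then have the form stated in item 3, and the proof of Lemma 4(a) applies to them.

For $L\ge6a$, case (i) holds and $\rho^2\Theta_p=O(\rho^{-1/2})$. Therefore $\omega_{p,-}^2/\omega_t^2=O(\rho^2\Theta_p)\to0$, and Lemma 4(b) applies. ∎

### B. Symmetric solitons

For two circles, Theorem 1 shows that narrow symmetric double-peak solitons are unstable at every $L>0$. For well-separated circles, the restriction to narrow solitons can be removed.

**Theorem 2.** *Let $n=2$ and $L\ge3a$. Let $g\ge0$ be any bounded function that is even in $x_1$ and vanishes outside the two circles. Then, for every $k>0$, every positive soliton that is even in $x_1$ has a real eigenvalue $\lambda>0$.*

*Proof.* Put $L_+=A-3g\phi^2$ and $L_-=A-g\phi^2$. Since $\phi>0$, we have $L_-\ge0$ with kernel $\phi$. We use the standard criterion [18]: if $\langle L_+v,v\rangle<0$ for some $v\perp\phi$, then there is an eigenvalue $\lambda>0$, with $-\lambda^2$ the minimum of $\langle L_+v,v\rangle/\langle L_-^{-1}v,v\rangle$ over $\phi^\perp$.

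Let $\chi_0,\chi_1$ be the parts of $\chi=g\phi^3$ in the two discs, so that $\phi=G\chi$. Define
$$\Phi=\int\chi_0,\qquad U=\frac{2\pi}{\Phi^2}\langle G\chi_0,\chi_0\rangle,\qquad V=\frac{2\pi}{\Phi^2}\langle G\chi_0,\chi_1\rangle,\qquad P_i=\langle G^i\chi,\chi\rangle .$$
Then $P_1=\int g\phi^4=\Phi^2(U+V)/\pi$. For either sign, the Cauchy-Schwarz inequality gives
$$\langle L_+v,v\rangle\le\langle Av,v\rangle-3\langle\chi_0\pm\chi_1,v\rangle^2/P_1 . \tag{27}$$

*An odd perturbation.* Take $v=G(\chi_0-\chi_1)$ and the minus sign. The right-hand side of Eq. (27) is $P'(1-3P'/P_1)$, where $P'=\Phi^2(U-V)/\pi>0$. Hence the soliton is unstable if $V<U/2$.

*An even perturbation.* Take $v=\phi-(P_2/P_3)G\phi$, which is orthogonal to $\phi$, and the plus sign. The right-hand side of Eq. (27) is $P_1(1-t)(3t-2)$, where $t=P_2^2/(P_1P_3)$.

The kernels of $G^2$ and $G^3$ are $rK_1(r)/4\pi$ and $r^2K_2(r)/16\pi$. From $rK_1\le1$ and $r^2K_2\ge2rK_1$ we get $P_2\le\Phi^2/\pi$ and $P_3\ge P_2/2$. So $t\le2/(U+V)$, and the soliton is unstable if $U+V>3$.

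*One of the two tests succeeds.* Suppose that $V\ge U/2$ and $U+V\le3$. Then $U\le2$.

Let $v_0$ equal $1$ on $B_0$ and $K_0(r)/K_0(\rho)$ outside, where $r$ is the distance to the center of $B_0$. Then
$$\langle Av_0,v_0\rangle=\frac{\pi\rho^2K_2(\rho)}{K_0(\rho)}\le\frac{2\pi}{K_0(\rho)},\qquad \Phi^2=\langle\chi_0,v_0\rangle^2\le\langle G\chi_0,\chi_0\rangle\langle Av_0,v_0\rangle .$$
Therefore $U\ge K_0(\rho)$. The discs are at least $3\rho$ apart, so $V\le K_0(3\rho)$. We conclude that
$$K_0(\rho)\le2,\qquad K_0(3\rho)/K_0(\rho)\ge\tfrac12 .$$

The power series of $K_0$ gives $K_0(0.46/3)>2.008$ and $K_0(0.46)<0.995$. The first inequality thus forces $\rho>0.46/3$. The ratio $K_0(3\rho)/K_0(\rho)$ is decreasing, since $(rK_1/K_0)'=r(K_1^2-K_0^2)/K_0^2>0$. It is already below $1/2$ at $\rho=0.46/3$, which is a contradiction. ∎

The symmetric solitons shown as stable in Figs. 2 and 3 of Ref. [7] have $L>9a$. They fall under Theorem 2 once the steep super-Gaussian profile used there is cut off at radius $1.1a$, where it is smaller than $e^{-10^4}$.

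A likely reason why the simulations did not reveal the instability is its slowness. For narrow symmetric solitons with $L\ge6a$, the positive root of $f_1$ gives the growth rate $k^2\lambda$ in the original units, with
$$\lambda^2\sim\frac{8\epsilon}{\rho^2\sigma}\sim\frac{8\sqrt{2/\pi}}{q^2}\,\frac{e^{-k(L-2a)}}{ka\sqrt{kR}} . \tag{28}$$

### C. Antisymmetric solitons

For $n=2$ and $m=1$, Theorem 1 states that *narrow antisymmetric solitons are stable exactly when $L\ge6a$*. In the stable range, the right-hand side of Eq. (28) is the asymptotic value of $\omega_{1,-}^2$. It gives the frequency of small Josephson oscillations between the circles, whose study was proposed in Ref. [7].

The transition itself can be resolved by letting $L$ depend on $k$.

**Theorem 3.** *Let $n=2$, $m=1$ and $L=L(k)\to6a$. Put*
$$\Theta=\frac{2I}{\pi^{3/2}q^6}\,(ka)^{-5/2}e^{k(6a-L)} . \tag{29}$$
*For large $k$, narrow antisymmetric solitons are unstable if $\liminf\Theta>1$. They are stable if $\limsup\Theta<1$ and $(ka)^2\Theta$ stays away from $2I/N_T$.*

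*Proof.* Case (i) of Lemma 1 holds, and Eq. (26) gives $\Theta_1\sim\Theta$. By Eq. (25),
$$\frac{\omega_{1,-}^2}{\omega_t^2}=\frac{N_T\rho^2\Theta_1}{I\big(1+\sqrt{1-\Theta_1}\big)} .$$
This ratio can tend to 1 along a subsequence only if $\rho^2\Theta\to2I/N_T$ along it. Now apply Lemma 4. ∎

At $\Theta=1$ the Josephson and breathing roots collide and leave the imaginary axis. The corresponding Hamiltonian-Hopf border is
$$L_c=6a-\frac1k\left[\frac52\ln(ka)-\ln\frac{2I}{\pi^{3/2}q^6}+o(1)\right]. \tag{30}$$
The excluded value of $(ka)^2\Theta$ is the resonance of the Josephson mode with the translational one, where we make no claim. These results are asymptotic, so they do not apply to the stability intervals tabulated in Ref. [7], where $ka<2.2$.

### D. Vortex solitons

**Corollary.** *Let $n/4<|m|<n/2$ and $L\ge6a$. For all large $k$, Eq. (1) has a stable vortex soliton with winding number $m$. In particular, $2|m|+1$ circles stabilize any charge $m\ne0$, and three circles suffice for the unit charge.*

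*Proof.* Since $\cos\theta<0$, Theorem 1 gives existence and stability. It remains to compute the winding number along the polygon with vertices $\xi_j$.

On the side from $\xi_0$ to $\xi_1$, one of these two peaks is within distance $D/2$, while all other peaks are at least $\sqrt3D/2$ away. By Eq. (10),
$$\phi=Q_0+e^{i\theta}Q_1+o(Q_0+Q_1)$$
on this side. As $|\theta|<\pi$, we have $\operatorname{Re}(e^{-i\theta/2}\phi)>0$ there. So $\phi$ does not vanish on the side, and by symmetry its phase increases along it by exactly $\theta$. The total increase is $n\theta=2\pi m$. ∎

The instability of item 3 in Theorem 1 is consistent with the negative findings of Ref. [3], whose displayed multipoles and vortices were computed for closely spaced cylinders, with $L=a$.

## V. Summary

We have analyzed the spectral stability of multi-peak solitons supported by self-focusing circles. For two circles with $L\ge3a$, nodeless symmetric solitons are never stable, which corrects the picture obtained from simulations. Narrow antisymmetric solitons exist for every $L>0$ and are stable precisely for $L\ge6a$. They lose stability through a collision of the Josephson and breathing modes, at the border (30). The same threshold governs rings of circles, which support stable vortices of any charge with neither a linear potential nor saturation.

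Some questions remain open. Apart from Theorem 2, the results require large $k$, and we give no explicit bound on how large. The marginal case $\cos\theta=0$, which includes the unit vortex on four circles, and the case of overlapping circles are not covered. Finally, the stability established here is spectral. The Josephson modes have negative Krein signature, so a slow nonlinear instability through the emission of radiation may occur, cf. Ref. [19]. Estimating the resulting lifetime is a natural next step.
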